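\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sh}{\mathrm{S}}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[A dimension-free Macaulay theorem]{A dimension-free Macaulay theorem and the $h$-polynomials of cyclotomic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the integer polynomials that occur as $h$-polynomials of standard graded algebras, with no restriction on dimension or depth.
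Apart from the explicit polynomials of universal lex ideals, they are those which satisfy a strict differential inequality on $(0,1)$ and a growth condition at each endpoint.
We also show that, for $h(1)\ge2$, the large powers of $h$ are $h$-polynomials if and only if $h$ is positive on $[0,1]$ and $\log h(t)/\log(1-t)$ has positive derivative on $(0,1)$.
These criteria apply in particular to a question of Higashitani and Ueyama, who asked which products of cyclotomic polynomials are $h$-polynomials.
We prove that the number of such $h$-polynomials of degree $s$ is $\exp\bigl((1+o(1))\pi^{-1}\sqrt{105\zeta(3)s}\bigr)$, so that almost none of them come from complete intersections.
\end{abstract}

\maketitle

\section{Introduction}
We fix a field $\kk$. A \emph{standard graded algebra} is a quotient $R=\kk[x_1,\dots,x_n]/I$, where the variables have degree one and $I$ is a proper homogeneous ideal. We always use the abbreviation
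\[q=1-t.\]

\subsection{Background}
The Hilbert series of $R$ has two customary forms,
\[\Hilb(R,t)=\frac{K(t)}{q^n}=\frac{h(t)}{q^d},\qquad d=\dim R.\]
The numerators are called the \emph{$K$-polynomial} and the \emph{$h$-polynomial}. We call an integer polynomial a $K$-polynomial (resp.\ an $h$-polynomial) if it arises in this way from some $R$.

The $h$-polynomials of Cohen--Macaulay algebras are described by Macaulay's theorem, since one can reduce to the case $d=0$ (see \cite{S78}). For other algebras the dimension matters. Macaulay's theorem imposes infinitely many inequalities on $h$ for each $d$, and this system becomes weaker as $d$ grows. To exclude a polynomial, one has to find a violated inequality in every dimension.

\subsection{Cyclotomic algebras and the realization problem}
This difficulty has come up in recent work on \emph{cyclotomic} algebras, those whose $h$-polynomial is a product of cyclotomic polynomials $\Phi_d$. Put $\Psi_j=1+t+\dots+t^{j-1}$. The products of the $\Psi_j$ are the $h$-polynomials of complete intersections, and they are said to be \emph{of type CI}.

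Borz\`i and D'Al\`i \cite{BD} proved that a cyclotomic algebra is a complete intersection when it is Koszul or its $h$-polynomial is irreducible. Higashitani and Ueyama \cite[Question~1.2]{HU} asked which polynomials besides those of type CI belong to cyclotomic algebras. They showed that there is one with $h(1)=e$ exactly when $e$ is composite and at least $8$, and they explained why Macaulay's inequalities are hard to use here. Higashitani and Yanagida \cite{HY} studied the Cohen--Macaulay case. Behind the question of \cite{HU} lies a more basic one.

\begin{ques}\label{q:main}
Which integer polynomials are $h$-polynomials of standard graded algebras?
\end{ques}

\subsection{Main results}
We answer Question~\ref{q:main} by a criterion in which the dimension does not appear. It uses expansions in the products $t^iq^b$, first of a real number and then of a power series.

\begin{dfn}\label{dfn:lex}
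Let $\cW$ be the set of sequences $M=(M_0\le M_1\le\cdots)$ with entries in $\{1,2,\dots\}\cup\{\infty\}$. For $M\in\cW$ and $0<t<1$, let
\[L_M(t)=\sum_{i\ge0}t^iq^{M_i},\qquad\text{where } q^\infty=0.\]
Each point $(t,y)\in(0,1)\times[0,1]$ lies on the graph of exactly one of these functions, and $M$ can be found greedily (Lemma~\ref{lem:leaves}). We define $\sigma(t,y)=L_M'(t)$.

A polynomial is \emph{critical} if it equals $1$, or equals $L_M$ for some $M$ with only finitely many finite entries.
\end{dfn}

The nonzero critical polynomials are the $K$-polynomials of universal lex ideals, and the name follows Murai and Hibi \cite{MH}. The function $\sigma$ is an infinitesimal version of Macaulay's bound.

\begin{dfn}[cf.~\cite{AH}]\label{dfn:ham}
Let $K\in\ZZ[t]$ with $K(0)=1$. The \emph{Hamilton sequence} of $K$ is the unique sequence of integers $H_0,H_1,\dots$ such that $K=\sum_{i\ge0}t^iq^{H_i}$ in $\ZZ[[t]]$. Explicitly,
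\begin{equation}\label{eq:rec}
H_j=1-[t^{j+1}]K+\sum_{b=1}^{j}(-1)^{b+1}\binom{H_{j-b}}{b+1},
\end{equation}
where $[t^a]$ extracts a coefficient. The sequence \emph{escapes} if it is positive, nondecreasing and unbounded, and $H_{j+1}\ge H_j^2/3$ for all large $j$.
\end{dfn}

Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $K\in\ZZ[t]$ with $K(0)=1$ and $K(1)=0$, and put $K^*(t)=1-K(1-t)$. Then $K$ is a $K$-polynomial if and only if either $K$ is critical or both of the following hold:
\begin{enumerate}
\item[(A)] $0<K(t)<1$ and $K'(t)<\sigma(t,K(t))$ for all $t\in(0,1)$;
\item[(B)] the Hamilton sequences of $K$ and of $K^*$ escape.
\end{enumerate}
Consequently, a polynomial $h=1+h_1t+\cdots\in\ZZ[t]$ with $h\ne1$ and $h(1)\ne0$ is an $h$-polynomial if and only if $h_1\ge1$ and $K=q^{h_1}h$ is critical or satisfies {\em (A)} and {\em (B)}.
\end{thm}

Since $K$-polynomials are also the $t$-biased measures of nonempty decreasing families of sets (see \eqref{eq:SR}), the theorem describes the threshold functions of monotone Boolean functions as well.

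The two conditions have antecedents. The weak form $K'\le\sigma(t,K)$ of (A) is equivalent to the biased edge isoperimetric inequality of Ellis, Keller and Lifshitz \cite[Theorem~1.9]{EKL}, who derived it from the Kruskal--Katona theorem. The recursion \eqref{eq:rec} is due to Ananyan and Hochster \cite{AH}. For them $H_j-1$ counts the generators of degree at most $j+1$ of a lex ideal in many variables, and they found that $K=(1-t^2)^2$ leads to the doubly exponential numbers of Hamilton. The main point of Theorem~\ref{thm:main} is that (A) and (B) are \emph{sufficient}. This may be seen as a monotone analogue of P\'olya's positivity theorem, which plays the same role for arbitrary families of sets (cf.\ \cite{MP}).

Tensor products show that the $h$-polynomials form a multiplicative monoid. Up to taking powers, membership in it becomes a matter of elementary calculus.

\begin{thm}\label{thm:powers}
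Let $h\in\ZZ[t]$ with $h(0)=1$ and $h(1)\ge2$. The following are equivalent:
\begin{enumerate}
\item $h^N$ is an $h$-polynomial for some $N\ge1$;
\item $h^N$ is an $h$-polynomial for all large $N$;
\item $h>0$ on $[0,1]$, and $\dfrac{d}{dt}\,\dfrac{\log h(t)}{\log(1-t)}>0$ on $(0,1)$.
\end{enumerate}
\end{thm}

The weak form of the inequality in (3) is a familiar necessary condition (see \cite[Theorem~1.6]{EKL}). For the analogous problem of when large powers have nonnegative coefficients, see \cite{MSa}.

Every product of cyclotomic polynomials other than $\Phi_1$ can be written uniquely as $\prod_{j\ge2}\Psi_j^{b_j}$ with $b_j\in\ZZ$, and the inequality in (3) is linear in the $b_j$. Thus Theorem~\ref{thm:powers} determines the cone spanned by the exponent vectors of cyclotomic algebras. The next result shows how far these algebras are from being of type CI.

\begin{thm}\label{thm:cyc}
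{\em (1)} There is an absolute constant $C$ such that every polynomial $h=\prod_{j\ge2}\Psi_j^{b_j}$ with $b_j\in\ZZ$ and $b_2\ge C\sum_{j\ge3}|b_j|\log j$ is an $h$-polynomial.

\noindent
{\em (2)} The number of $h$-polynomials of degree $s$ of cyclotomic algebras is
\[\exp\Bigl((1+o(1))\,\frac1\pi\sqrt{105\,\zeta(3)\,s}\Bigr)\qquad(s\to\infty).\]
\end{thm}

The constant $\pi^{-1}\sqrt{105\zeta(3)}=3.57\ldots$ is the one obtained by Boyd and Montgomery \cite{BM} for \emph{all} products of cyclotomic polynomials. The polynomials of type CI and degree $s$ correspond to the partitions of $s$, for which the constant is $\pi\sqrt{2/3}=2.56\ldots$.

\subsection{Structure of the paper}
Section~\ref{sec:pre} recalls the theorems of Macaulay and Kruskal--Katona and develops the two expansions. The ``only if'' part of Theorem~\ref{thm:main} is proved in Section~\ref{sec:nec}, and the ``if'' part in Section~\ref{sec:suf}. Section~\ref{sec:app} contains the proofs of Theorems~\ref{thm:powers} and~\ref{thm:cyc}.

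\section{Preliminaries}\label{sec:pre}

\subsection{\texorpdfstring{$K$}{K}-polynomials and simplicial complexes}\label{sec:K}
By a \emph{simplicial complex} on $[n]=\{1,\dots,n\}$ we mean a nonempty family $\Delta$ of subsets of $[n]$ that is closed under taking subsets. It need not contain all singletons. Its Stanley--Reisner ring has the $K$-polynomial
\begin{equation}\label{eq:SR}
K_\Delta=\sum_{F\in\Delta}t^{|F|}q^{n-|F|}
\end{equation}
(see \cite[Theorem~1.13]{MS}). Initial ideals and polarization preserve $K$-polynomials, so the $K$-polynomials are exactly the $K_\Delta$. In particular, they do not depend on $\kk$. Passing to a cone increases $n$ and leaves $K_\Delta$ unchanged.

If $K=K_\Delta$, then $qK$ and $q+tK$ belong to the complexes $\Delta$ and $2^{[n]}\cup\{F\cup\{n+1\}:F\in\Delta\}$ on $[n+1]$. If $K\ne1$, then $0<K<1$ on $(0,1)$, and $K^*$ belongs to the Alexander dual $\{F:[n]\setminus F\notin\Delta\}$.

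The critical polynomials are precisely those obtained from $0$ and $1$ by repeated use of $L\mapsto qL$ and $L\mapsto q+tL$. Hence every nonzero critical polynomial is a $K$-polynomial. Since $(qL)^*=q+tL^*$ and $L^{**}=L$, the polynomial $K^*$ is critical if and only if $K$ is.

Suppose that $R$ has the $h$-polynomial $h=1+h_1t+\dots\ne1$, and present $R$ with $n=\dim_\kk R_1$. Then $n>d$, and $K=q^{n-d}h$ has no linear term, so $h_1=n-d\ge1$. Conversely, an algebra with the $K$-polynomial $q^{h_1}h$, where $h(1)\ne0$, has the $h$-polynomial $h$. The second assertion of Theorem~\ref{thm:main} therefore follows from the first.

For $g=\sum_a\gamma_at^a\in\ZZ[[t]]$ and $0\le k\le n$, we set
\begin{equation}\label{eq:bern}
g_{n,k}=\sum_{a\le k}\gamma_a\binom{n-a}{k-a},\qquad
\bar g_{n,k}=g_{n,k}\Big/\binom nk=\sum_{a\le k}\gamma_a\frac{(k)_a}{(n)_a},
\end{equation}
where $(k)_a=k(k-1)\cdots(k-a+1)$. If $g$ is a polynomial of degree at most $n$, the $g_{n,k}$ are the unique numbers with $g=\sum_kg_{n,k}t^kq^{n-k}$. Thus $(K_\Delta)_{n,k}$ counts the faces of cardinality $k$. For $k<n$ we have
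\begin{equation}\label{eq:diff}
\bar g_{n,k+1}-\bar g_{n,k}=\sum_{1\le a\le k+1}a\gamma_a\frac{(k)_{a-1}}{(n)_a}.
\end{equation}

P\'olya's theorem \cite[Theorem~56]{HLP} says that if a polynomial $g$ is positive on $[0,1]$, then all $g_{n,k}$ are positive once $n$ is large. Applying it to $K$ and to $1-K$, after removing factors $t$ and $q$, we obtain the following.

\begin{lem}\label{lem:polya}
If $K\in\ZZ[t]$ satisfies $0<K<1$ on $(0,1)$, then $0\le K_{n,k}\le\binom nk$ for all large $n$ and all $0\le k\le n$.
\end{lem}

\subsection{The theorems of Macaulay and Kruskal--Katona}
Let $k\ge1$. Every integer $y\ge0$ has a unique \emph{binomial expansion} $y=\sum_{i<r}\binom{a_i}{k-i}$ with $0\le r\le k$ and $a_0>\dots>a_{r-1}\ge k-r+1$. We put
\[y^{\langle k\rangle}=\sum_{i<r}\binom{a_i+1}{k+1-i},\qquad y^{(k)}=\sum_{i<r}\binom{a_i}{k+1-i}.\]
Both are nondecreasing functions of $y$. If $k<n$ and $y<\binom nk$, we can write $a_i=n-i-M_i$ with $1\le M_0\le\dots\le M_{r-1}\le n-k$. Setting $M_i=\infty$ for $i\ge r$, we obtain $M\in\cW$ with
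\begin{equation}\label{eq:cascade}
y=(L_M)_{n,k}\qquad\text{and}\qquad y^{(k)}=(L_M)_{n,k+1}.
\end{equation}

\begin{thm}[{Macaulay, see \cite[Theorem~4.2.10]{BH}}]\label{thm:mac}
Every standard graded algebra $R$ satisfies $\dim_\kk R_{k+1}\le(\dim_\kk R_k)^{\langle k\rangle}$ for all $k\ge1$.
\end{thm}

The \emph{shadow} of a family of $m$-sets consists of the $(m-1)$-subsets of its members. Let $\partial_m(a)$ be the least size of the shadow of a family of $a$ sets of cardinality $m$, on any ground set. Disjoint unions show that $\partial_m$ is subadditive.

\begin{thm}[{Kruskal--Katona, see \cite[\S5]{Bo}}]\label{thm:KK}
The minimum $\partial_m(a)$ is attained by the first $a$ sets in colexicographic order, and these lie in $[n]$ if $a\le\binom nm$. For integers $0\le k<n$, $0\le y\le\binom nk$ and $0\le z\le\binom n{k+1}$, the following are equivalent:
\begin{enumerate}
\item[(a)] the shadow of the first $z$ sets of size $k+1$ is contained in the first $y$ sets of size $k$;
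\item[(b)] $\partial_{k+1}(z)\le y$;
\item[(c)] $\partial_{n-k}\bigl(\binom nk-y\bigr)\le\binom n{k+1}-z$.
\end{enumerate}
For $k\ge1$ they are also equivalent to
\begin{enumerate}
\item[(d)] $z\le y^{(k)}$.
\end{enumerate}
\end{thm}

Here (c) is condition (b) for the complements of the sets that are not chosen.

\subsection{The functions \texorpdfstring{$L_M$}{L\_M}}
The degrees $i+M_i$ of the terms of $L_M$ are strictly increasing. Hence the series converges locally uniformly on the complex domain $|t|<1$, $|q|<1$, and $L_M$ is analytic on $(0,1)$. We will often use the identity
\begin{equation}\label{eq:tail}
\sum_{i\ge p}t^iq^{a}=t^pq^{a-1}.
\end{equation}
Taking for $p$ the first index with $M_p=a$, we see that $L_M$ is critical whenever $M$ is eventually equal to a constant $a$.

\begin{lem}\label{lem:leaves}
{\em (1)} For $t\in(0,1)$ and $y\in[0,1]$, there is $M\in\cW$ with $L_M(t)=y$, and the function $L_M$ is uniquely determined by $(t,y)$.

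\noindent
{\em (2)} If $K\in\ZZ[t]$ agrees with some $L_M$ on an open subinterval of $(0,1)$, then $K$ is critical.
\end{lem}
\begin{proof}
(1) For $y=1$ take all $M_i=1$, and for $y=0$ take all $M_i=\infty$. Otherwise define $M_0$ by $q^{M_0}\le y<q^{M_0-1}$, and repeat with $y_1=(y-q^{M_0})/t$. Since $0\le y_1<q^{M_0-1}$, we get $M_1\ge M_0$, and so on. The remainder after $i$ steps is less than $t^i$, so $L_M(t)=y$.

Suppose that $M$ and $M'$ first differ at $p$, with $M_p<M'_p$. By \eqref{eq:tail},
\[\sum_{i\ge p}t^iq^{M'_i}\le t^pq^{M_p}\le\sum_{i\ge p}t^iq^{M_i}.\]
Equality at one point forces $M'_i=M_p+1$ for $i\ge p$ and $M_i=\infty$ for $i>p$. In that case $L_M=L_{M'}$ identically.

(2) By analyticity, $K(1/2)=\sum_i2^{-(i+M_i)}$. This is a binary expansion of a dyadic rational number, so the set of exponents is finite or cofinite. Hence $M$ is eventually infinite or eventually constant.
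\end{proof}

For a positive differentiable function $f$ on $(0,1)$, we define
\[\Theta_f=-\frac{qf'}{f}-\frac{\log f}{\log q}=q\,|\log q|\cdot\frac{d}{dt}\,\frac{\log f}{\log q}.\]
Then $\Theta_{fg}=\Theta_f+\Theta_g$ and $\Theta_q=0$. If $K(t)=L_M(t)>0$ at a point $t$, then
\begin{equation}\label{eq:compare}
K'(t)<\sigma(t,K(t))\iff\Theta_K(t)>\Theta_{L_M}(t).
\end{equation}
The next lemma thus places (A) between the two explicit conditions $\Theta_K>0$ and $\Theta_K>1$. Its lower bound is proved by the usual induction (cf.\ \cite[\S2]{EKL}).

\begin{lem}\label{lem:theta}
If $L_M\ne0$, then $0\le\Theta_{L_M}\le1$ on $(0,1)$. If $L$ is a nonzero critical polynomial and not a power of $q$, then $\Theta_L>0$ on $(0,1)$.
\end{lem}
\begin{proof}
Put $Y_i=q^{M_i-1}$. Then $L_M=\sum_iqt^iY_i$, and the weights $qt^i$ have sum $1$. The function $Y\log Y/\log q$ is concave in $Y\in[0,1]$, so Jensen's inequality gives
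\[-qL_M'\le\sum_{M_i<\infty}M_it^iq^{M_i}=L_M+\sum_iqt^i\frac{Y_i\log Y_i}{\log q}\le L_M+\frac{L_M\log L_M}{\log q}.\]
This is the upper bound.

We prove the second assertion by induction over the two operations that generate the critical polynomials. Multiplication by $q$ does not change $\Theta$. Let $F=q+tL$. If $L\in\{0,1\}$, then $F$ is a power of $q$. Otherwise $y=L(t)\in(0,1)$, and $\Theta_L\ge0$ gives $-qF'\ge q(1-y)+ty\log y/\log q$. Hence
\[|\log q|\,F\,\Theta_F\ge-q(1-y)\log q-ty\log y+(q+ty)\log(q+ty).\]
As a function of $y$, the right side vanishes at $0$ and $1$ and has second derivative $-tq/(y(q+ty))<0$. It is therefore positive. The lower bound for general $M$ follows by truncating the series.
\end{proof}

\subsection{Hamilton sequences and dominated series}
Let $g=\sum_{a\ge1}\gamma_at^a\in t\ZZ[[t]]$ and $c=\gamma_1$. We define $Tg\in t\ZZ[[t]]$ by
\begin{equation}\label{eq:T}
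1-g=q^c(1-t\,Tg),\qquad\text{so that}\qquad[t]\,Tg=\binom c2+\gamma_2.
\end{equation}
In particular, $Tg=g/t$ if $c=0$. Given $K\in\ZZ[t]$ with $K(0)=1$, we put
\[g_j=T^j(1-K),\qquad c_j=[t]\,g_j.\]
With the convention $H_{-1}=1$, induction on $j$ shows that
\begin{equation}\label{eq:gj}
\sum_{i\ge j}t^iq^{H_i}=t^jq^{H_{j-1}-1}(1-g_j)\qquad\text{and}\qquad c_j=H_j-H_{j-1}.
\end{equation}

\begin{dfn}
Let $B\ge100$ be a real number. A series $g=\sum_{a\ge1}\gamma_at^a\in t\ZZ[[t]]$ is \emph{$B$-dominated} if $\gamma_1\ge100B$ and $|\gamma_a|\le\gamma_1B^{a-1}$ for all $a$. It is \emph{dominated} if this holds for some $B$.
\end{dfn}

\begin{lem}\label{lem:step}
Let $g$ be $B$-dominated, and put $c=[t]\,g$ and $c'=[t]\,Tg$. Then $0.48c^2\le c'\le c^2$, and $Tg$ is $7c$-dominated.
\end{lem}
\begin{proof}
The bounds on $c'$ follow from \eqref{eq:T}, since $|\gamma_2|\le c^2/100$ and $c\ge10^4$. They give $c'\ge700c$. We have $t\,Tg=1-(1-g)q^{-c}$ and $0\le[t^a]q^{-c}\le c^a$. Hence, for $a\ge2$,
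\[\bigl|[t^a]\,Tg\bigr|\le c^{a+1}+\sum_{i\ge1}cB^{i-1}c^{a+1-i}\le3c^{a+1}\le c'(7c)^{a-1}.\qedhere\]
\end{proof}

\begin{lem}\label{lem:escape}
The following are equivalent:
\begin{enumerate}
\item the Hamilton sequence of $K$ escapes;
\item for some $j$, we have $c_0,\dots,c_{j-1}\ge0$ and $g_j$ is dominated;
\item the $c_j$ are nonnegative and tend to infinity, and $c_{j+1}\ge0.48c_j^2$ for all large $j$.
\end{enumerate}
\end{lem}
\begin{proof}
Lemma~\ref{lem:step} shows that (2) implies (3). Under (3), $H_j=1+c_0+\dots+c_j$ is asymptotic to $c_j$, and (1) follows.

Assume (1), and choose $i_0$ such that $H_{i_0}\ge2$ and $H_{i+1}\ge H_i^{3/2}$ for $i\ge i_0$. Let $j>\deg K$ be large and put $X=H_{j-1}$, which is at least doubly exponential in $j$. Let $1\le b\le j$. If $j-b\ge i_0$, then $H_{j-b}^b\le X^{b(2/3)^{b-1}}\le X^{4/3}$. Otherwise $H_{j-b}^b\le H_{i_0}^j\le X$. Since $[t^{j+a}]K=0$ for $a\ge0$, we obtain
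\[\Bigl|[t^{j+a}]\sum_{i\ge j}t^iq^{H_i}\Bigr|\le\sum_{b=1}^j\binom{H_{j-b}}{a+b}\le jX^{a+4/3}\le X^{a+3/2}.\]
Multiplying by $q^{1-X}$ and using \eqref{eq:gj}, we get $|[t^a]g_j|\le(a+1)X^{a+3/2}$. On the other hand, $c_j\ge X^2/3-X\ge X^2/4$. For $a\ge2$ this gives
\[|[t^a]g_j|\le4(a+1)c_jX^{a-1/2}\le c_j(12X^{3/2})^{a-1}.\]
So $g_j$ is $12X^{3/2}$-dominated for large $j$.
\end{proof}

The series $g_j$ is a rational function with no pole other than $t=1$, so its coefficients grow polynomially. Thus an escaping sequence can always be certified by a finite computation.

\section{Proof of Theorem~\ref{thm:main}: necessity}\label{sec:nec}
In this section, $K$ is a $K$-polynomial that is not critical. The same then holds for $K^*$, so the following two propositions give the ``only if'' part of Theorem~\ref{thm:main}.

The first sharpens \cite[Theorem~1.9]{EKL} to a strict inequality. As in that paper, we compare with a lexicographic family by means of the Kruskal--Katona theorem.

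\begin{prop}\label{prop:A}
The polynomial $K$ satisfies {\em (A)}.
\end{prop}
\begin{proof}
We know that $0<K<1$ on $(0,1)$. Suppose that $K(t_0)=L_M(t_0)$ and $K'(t_0)\ge L_M'(t_0)$ for some $t_0\in(0,1)$ and $M\in\cW$. Let $n$ be so large that $K$ belongs to a complex on $[n]$. Let $L=\sum_{i<r}t^iq^{M_i}$ be the sum of the terms of $L_M$ of degree at most $n$, and put
\[D=K-L,\qquad\delta_k=D_{n,k}.\]

We claim that no negative $\delta_k$ is followed by a positive one. Clearly $\delta_0\ge0$. For $k\ge1$, let
\[y_k=\sum_{i<\min(r,k)}\binom{n-i-M_i}{k-i}.\]
Then $y_k\le L_{n,k}\le y_k+1$. The nonzero terms of the sum form the binomial expansion of $y_k$, so $y_k^{(k)}\le y_{k+1}$. If $\delta_k<0$, then $K_{n,k}\le y_k$, and Theorem~\ref{thm:KK} yields $K_{n,l}\le y_l\le L_{n,l}$ for all $l\ge k$. This proves the claim.

Choose $\theta\in\frac12+\ZZ$ with $0<\theta<n+1$ such that $(\theta-k)\delta_k\ge0$ for all $k$. Then
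\[\frac12\sum_k|\delta_k|t^kq^{n-k}\le\sum_k(\theta-k)\delta_kt^kq^{n-k}=(\theta-nt)D(t)-tqD'(t).\]
Let $\rho=\max(t_0,1-t_0)$. As $n\to\infty$, we have $D(t_0)=(L_M-L)(t_0)=O(\rho^n)$ and $D'(t_0)\ge(L_M-L)'(t_0)=O(n\rho^n)$. So the sum on the left is $O(n\rho^n)$ at $t=t_0$. If $t/t_0$ and $(1-t)/(1-t_0)$ are both at most $\rho^{-1/2}$, it follows that $D(t)=O(n\rho^{n/2})$. Letting $n\to\infty$, we find that $K=L_M$ near $t_0$. This contradicts Lemma~\ref{lem:leaves}~(2).
\end{proof}

\begin{prop}\label{prop:B}
The Hamilton sequence of $K$ escapes.
\end{prop}
\begin{proof}
Choose $n\ge1$ such that $K/q^v$ is the Hilbert series of a standard graded algebra for every $v\ge n$. We have $H_0=1-K'(0)\ge1$. Suppose that $1\le H_0\le\dots\le H_{j-1}$ for some $j\ge1$, and put $w=H_{j-1}-1$. Let $p\le j-1$ be the first index with $H_p=H_{j-1}$, and let
\[L=\sum_{i<j}t^iq^{H_i}+t^jq^w=\sum_{i<p}t^iq^{H_i}+t^pq^w.\]
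Thus $L=\sum_{i\le p}t^iq^{P_i}$ with $0\le P_0\le\dots\le P_p=w$. By \eqref{eq:gj}, $L-K=t^jq^wg_j$, which is divisible by $t^{j+1}$.

Let $v\ge\max(n,w)$. For $k\ge j$, the expression
\[y_k:=[t^k]\frac{L}{q^v}=\sum_{i\le p,\ P_i<v}\binom{v-P_i-1+k-i}{k-i}\]
is a binomial expansion, so $y_{k+1}=y_k^{\langle k\rangle}$. The series $K/q^v$ and $L/q^v$ agree up to degree $j$. By Theorem~\ref{thm:mac}, $[t^k](K/q^v)\le y_k$ for all $k\ge j$. In other words,
\begin{equation}\label{eq:pos}
q^{w-v}g_j\ \text{ has nonnegative coefficients.}
\end{equation}
In particular $c_j\ge0$. By induction, $H=(H_i)$ belongs to $\cW$, and \eqref{eq:pos} holds for every $j\ge1$.

If the $c_j$ were bounded, then $\sum_it^iq^{H_i}$ would converge uniformly on a complex neighborhood of $0$, and its sum would be $K$. This contradicts Lemma~\ref{lem:leaves}~(2). So the $c_j$ are unbounded, and for large $j$ we may take $v=w$ in \eqref{eq:pos}. Then \eqref{eq:T} gives $c_{j+1}\ge\binom{c_j}2$. Starting from a large $j$ with $c_j\ge100$, we obtain condition (3) of Lemma~\ref{lem:escape}.
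\end{proof}

\begin{ex}\label{ex:quick}
The first part of the last proof applies to critical polynomials too. Hence the Hamilton sequence of every $K$-polynomial is nondecreasing, as is also clear from \cite{AH}.

(1) The polynomial $h=1+2t+t^2+3t^5$ is excluded in \cite{HU} by computing binomial expansions in every dimension. For $K=q^2h$, the recursion \eqref{eq:rec} gives $1,3,4,5,4$, which excludes it at once.

(2) Let $h\ne1$ be an $h$-polynomial and $K=q^{h_1}h$. Then $T^{h_1-1}(1-K^*)=t\,h(1-t)$, so \eqref{eq:T} gives $h'(1)\le\binom{h(1)}2$. For palindromic $h$, this is the bound $\deg h\le h(1)-1$ of \cite[Proposition~3.2]{HU}.
\end{ex}

\section{Proof of Theorem~\ref{thm:main}: sufficiency}\label{sec:suf}
We will show that, for large $n$, the numbers $K_{n,0},\dots,K_{n,n}$ satisfy all the Kruskal--Katona inequalities. When $k/n$ stays away from $0$ and $1$, this follows from (A) by compactness. Near the endpoints compactness gives no uniform margin, and we use instead an induction on $k$ that runs over all dominated series at once.

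\begin{dfn}
Let $g\in t\ZZ[[t]]$ and $0\le k<n$. We say that $g$ satisfies $\Sh(n,k)$ if
\[g_{n,k}\ge0\qquad\text{and}\qquad g_{n,k+1}\ge\partial_{n-k}(g_{n,k}).\]
For $0<\varepsilon<1/2$, we call $g$ \emph{$\varepsilon$-good} if it satisfies $\Sh(n,k)$ for all large $n$ and all $0\le k\le\varepsilon n$.
\end{dfn}

We do not require $g_{n,k}\le\binom nk$. This freedom is needed in the induction.

\begin{lem}\label{lem:ops}
Suppose that $g$ satisfies $\Sh(n,k)$.

\noindent
{\em (1)} The series $tg$ satisfies $\Sh(n+1,k+1)$.

\noindent
{\em (2)} If $\bar g_{n,k}\le1$, then $f=t+qg$ satisfies $\Sh(n+1,k)$, and $\bar f_{n+1,k}\le1$.
\end{lem}
\begin{proof}
Part (1) follows from $(tg)_{n+1,l+1}=g_{n,l}$. For (2), put $m=n-k$. Then
\[f_{n+1,k}=\binom n{m+1}+g_{n,k},\qquad f_{n+1,k+1}=\binom nm+g_{n,k+1}.\]
Take $g_{n,k}$ subsets of $[n]$ of size $m$ with the least possible shadow, add the element $n+1$ to each, and adjoin all $(m+1)$-subsets of $[n]$. We obtain $f_{n+1,k}$ subsets of $[n+1]$ of size $m+1$, whose shadow has at most $\binom nm+\partial_m(g_{n,k})$ members.
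\end{proof}

Since $tg$ trivially satisfies $\Sh(n,0)$, part (1) shows that $tg$ is $\varepsilon$-good whenever $g$ is.

Next we bound $\partial_m$ from above. Put $\phi(\alpha)=\alpha-\alpha^2/2$ for $0\le\alpha\le1$, and $\phi(\alpha)=1/2$ for $\alpha\ge1$.

\begin{lem}\label{lem:shadow}
Let $1\le k<n$, $m=n-k$ and $\tau=k/n$. For every integer $a=\alpha\binom nk\ge0$,
\[\partial_m(a)\Big/\binom n{k+1}\le\alpha+\frac{\phi(\alpha)+2\tau}{m\tau}.\]
\end{lem}
\begin{proof}
The function $\partial_m$ is subadditive, $\partial_m\bigl(\binom nk\bigr)\le\binom n{k+1}$, and $\phi$ is nondecreasing. So we may assume that $0<\alpha<1$. Expand $y=\binom nk-a$ as in \eqref{eq:cascade}, say $y=\sum_{i<r}y_i$ with $y_i=\binom{n-i-M_i}{k-i}$. For $M_0\le b<m$, we have
\[\sum_{i<r,\ M_i>b}y_i\le\sum_{i=1}^k\binom{n-i-b-1}{k-i}=\binom{n-1-b}{k-1}.\]
Summing over $b$ gives $\sum_{i<r}(M_i-M_0)y_i\le\binom{n-M_0}k\le y$. Therefore
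\[y^{(k)}=\sum_{i<r}y_i\frac{m-M_i}{k+1-i}\ge y\,\frac{m-M_0-1}{k+1}=(1-\alpha)\Bigl(1-\frac{M_0+1}m\Bigr)\binom n{k+1}.\]
By Theorem~\ref{thm:KK}, $\partial_m(a)\le\binom n{k+1}-y^{(k)}$. Hence
\[\partial_m(a)\Big/\binom n{k+1}\le\alpha+\frac{(1-\alpha)(M_0-1)+2}m.\]
Finally, $y<\binom{n-M_0+1}k\le(1-\tau)^{M_0-1}\binom nk$. This implies
\[(1-\alpha)(M_0-1)\tau\le-(1-\alpha)\log(1-\alpha)=\alpha-\sum_{l\ge2}\frac{\alpha^l}{l(l-1)}\le\phi(\alpha).\qedhere\]
\end{proof}

The following proposition is the main step of the proof.

\begin{prop}\label{prop:dom}
A $B$-dominated series $g$ satisfies $\Sh(n,k)$ for all $n\ge1$ and $0\le k\le n/(100B)$.
\end{prop}
\begin{proof}
We use induction on $k$, for all $g$, $B$ and $n$ simultaneously. Let $c=[t]\,g$, so that $c\ge100B\ge10^4$. For $k=0$ we have $g_{n,0}=0$ and $g_{n,1}=c>0$.

Let $k\ge1$, so that $n\ge10^4$. Put
\[m=n-k,\quad\tau=k/n,\quad x=B\tau\le1/100,\quad\alpha=\bar g_{n,k},\quad\beta=\bar g_{n,k+1}.\]
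Since $(k)_a/(n)_a\le\tau^a$, formula \eqref{eq:bern} gives
\begin{equation}\label{eq:alpha}
|\alpha-c\tau|\le2c\tau x.
\end{equation}
In particular $\alpha>0$. Since $n(k)_{a-1}/(n)_a\le(1.01\tau)^{a-1}$, formula \eqref{eq:diff} gives
\[n(\beta-\alpha)\ge c\Bigl(1-\sum_{a\ge2}a(1.01x)^{a-1}\Bigr)\ge c(1-2.1x).\]
As $m/n=1-\tau\ge1-x/100$, we obtain
\begin{equation}\label{eq:beta}
m\tau(\beta-\alpha)\ge c\tau(1-3x).
\end{equation}

\emph{Case 1: $\tau\ge5/c^2$.} By Lemma~\ref{lem:shadow}, it is enough to show that $m\tau(\beta-\alpha)\ge\phi(\alpha)+2\tau$. If $\alpha\ge1$, then $c\tau\ge1/1.02$ by \eqref{eq:alpha}, and the right side of \eqref{eq:beta} exceeds $0.9>1/2+2\tau$. If $\alpha<1$, then \eqref{eq:alpha} gives $\phi(\alpha)\le c\tau(1+2x)-0.48c^2\tau^2$. Hence
\[m\tau(\beta-\alpha)-\phi(\alpha)\ge0.48c^2\tau^2-5cB\tau^2\ge0.43c^2\tau^2\ge2\tau.\]

\emph{Case 2: $\tau<5/c^2$.} Here $n>2000ck$, so $n'=n-c-1\ge n/2$, and
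\[\frac{k-1}{n'}\le2\tau<\frac{10}{c^2}\le\frac1{700c}.\]
By Lemma~\ref{lem:step} and the induction hypothesis, $Tg$ satisfies $\Sh(n',k-1)$. Hence $f=t\,Tg$ satisfies $\Sh(n-c,k)$. The estimate \eqref{eq:alpha} for $Tg$, which also holds when $k-1=0$, gives $\overline{(Tg)}_{n',k-1}\le2c^2\cdot2\tau<20$. Therefore
\[\bar f_{n-c,k}=\frac k{n-c}\,\overline{(Tg)}_{n',k-1}\le40\tau<1.\]
By \eqref{eq:T}, $1-g=q^c(1-f)$. So $g$ is obtained from $f$ by applying $f\mapsto t+qf$ exactly $c$ times, and Lemma~\ref{lem:ops}~(2) shows that $g$ satisfies $\Sh(n,k)$.
\end{proof}

We now join the two ends with the interior.

\begin{prop}\label{prop:glue}
Let $K\in\ZZ[t]$ satisfy $K(0)=1$, $K(1)=0$ and $0<K<1$ on $(0,1)$. Suppose that $1-K$ is $\varepsilon$-good, that $1-K^*$ is $\varepsilon^*$-good, and that $K'(t)<\sigma(t,K(t))$ for all $t\in[\varepsilon,1-\varepsilon^*]$. Then $K$ is a $K$-polynomial.
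\end{prop}
\begin{proof}
Let $n\ge\deg K$ be large. By Lemma~\ref{lem:polya}, we can form the family $\Delta$ that consists of the first $K_{n,k}$ subsets of $[n]$ of size $k$, for each $k$. If $\Delta$ is a simplicial complex, then $K_\Delta=K$. So it suffices to check one of the conditions of Theorem~\ref{thm:KK} for each pair $(y,z)=(K_{n,k},K_{n,k+1})$.

For $k\le\varepsilon n$, condition (c) holds because $1-K$ satisfies $\Sh(n,k)$. We have $(1-K^*)_{n,l}=K_{n,n-l}$. So for $n-1-k\le\varepsilon^*n$, condition (b) holds because $1-K^*$ satisfies $\Sh(n,n-1-k)$.

Suppose that (d) fails for infinitely many $n$ and some $k=k(n)$ with $\tau=k/n\in[\varepsilon,1-\varepsilon^*]$. Passing to a subsequence, we may assume that $\tau\to t$. By \eqref{eq:bern} and \eqref{eq:diff},
\[\bar K_{n,k}\to K(t)\in(0,1)\qquad\text{and}\qquad n(\bar K_{n,k+1}-\bar K_{n,k})\to K'(t).\]
By \eqref{eq:cascade}, there is $M^{(n)}\in\cW$ such that $L=L_{M^{(n)}}$ satisfies
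\begin{equation}\label{eq:fail}
\bar K_{n,k}=\bar L_{n,k}\qquad\text{and}\qquad\bar K_{n,k+1}>\bar L_{n,k+1}.
\end{equation}
By a diagonal argument, we may assume that $M^{(n)}$ converges entrywise to some $M\in\cW$.

Put $m=n-k$. A term $t^iq^b$ of $L$ has $i<k$ and $1\le b\le m$. Let $u$ and $u^+$ be its contributions to $\bar L_{n,k}$ and $\bar L_{n,k+1}$. Then
\[u=\frac{(k)_i(m)_b}{(n)_{i+b}},\qquad n(u^+-u)=u\cdot\frac{n\,(im-b(k+1))}{(k+1-i)\,m}.\]
For fixed $i$ and $b$, these tend to $t^iq^b$ and to its derivative $t^iq^b(i/t-b/q)$. The number $u$ is the probability that a random $k$-subset of $[n]$ contains $i$ given elements and avoids $b$ others. Hence
\[u\le\min\bigl(\tau^i,(1-\tau)^b\bigr)\le\rho^{(i+b)/2},\qquad\text{where }\rho=1-\min(\varepsilon,\varepsilon^*).\]
Since $(k+1-i)(i+1)\ge k+1$, we also have $n|u^+-u|=O\bigl((i+b)^2\rho^{(i+b)/2}\bigr)$, uniformly in $n$, $i$ and $b$. These bounds tend to $0$ as $b\to\infty$, and their suprema over $b$ are summable in $i$. By dominated convergence,
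\[\bar L_{n,k}\to L_M(t)\qquad\text{and}\qquad n(\bar L_{n,k+1}-\bar L_{n,k})\to L_M'(t).\]
Now \eqref{eq:fail} gives $K(t)=L_M(t)$ and $K'(t)\ge L'_M(t)=\sigma(t,K(t))$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Sections~\ref{sec:K} and~\ref{sec:nec}, it remains to show that (A) and (B) imply that $K$ is a $K$-polynomial. Call a series \emph{good} if it is $\varepsilon$-good for some $\varepsilon$. By Lemma~\ref{lem:escape} and Proposition~\ref{prop:dom}, all $c_j$ are nonnegative and some $g_j$ is good.

Suppose that $g_{j+1}$ is good. Then so is $f=tg_{j+1}$. The series $f$ converges near $0$ and has no constant term, so \eqref{eq:bern} gives $\bar f_{n,k}\le1$ whenever $k/n$ is small enough. Since $1-g_j=q^{c_j}(1-f)$, applying Lemma~\ref{lem:ops}~(2) exactly $c_j$ times shows that $g_j$ is good.

By descending induction, $g_0=1-K$ is good. The same argument applies to $1-K^*$, and Proposition~\ref{prop:glue} completes the proof.
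\end{proof}

\section{Proofs of Theorems~\ref{thm:powers} and~\ref{thm:cyc}}\label{sec:app}
Both proofs rest on the following test, which involves neither $\sigma$ nor the Hamilton sequences.

\begin{prop}\label{prop:test}
Let $h=1+h_1t+\cdots\in\ZZ[t]$ have degree $s$, with $h_1\ge1$, and suppose that $K=q^{h_1}h$ satisfies $0<K<1$ on $(0,1)$. Suppose that there are $B,B^*\ge100$ such that:
\begin{enumerate}
\item[(i)] $1-K=t^lg$ for some $l\ge0$ and some $B$-dominated $g$;
\item[(ii)] $h(1)\ge100B^*$, and $|1-\xi|\ge s/B^*$ for every complex root $\xi$ of $h$;
\item[(iii)] $\Theta_h(t)>1$ for $1/(100B)\le t\le1-1/(100B^*)$.
\end{enumerate}
Then $h$ is an $h$-polynomial.
\end{prop}
\begin{proof}
We have $1-K^*=t^{h_1-1}g^*$, where
\[g^*=t\,h(1-t)=h(1)\,t\prod_\xi\Bigl(1-\frac t{1-\xi}\Bigr).\]
By (ii), $|[t^{a+1}]g^*|\le h(1)\binom sa(B^*/s)^a\le h(1)(B^*)^a$, so $g^*$ is $B^*$-dominated. By Proposition~\ref{prop:dom} and the observation after Lemma~\ref{lem:ops}, $1-K$ is $1/(100B)$-good and $1-K^*$ is $1/(100B^*)$-good. Since $\Theta_K=\Theta_h$, condition (iii), Lemma~\ref{lem:theta} and \eqref{eq:compare} give the remaining hypothesis of Proposition~\ref{prop:glue}.
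\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Clearly (2) implies (1). Assume (1). Then $q^{Nh_1}h^N$ is a $K$-polynomial and not a power of $q$. It has no zero in $(0,1)$, so $h>0$ on $[0,1]$. If it is critical, Lemma~\ref{lem:theta} gives $N\Theta_h>0$. If it is not, the same follows from Proposition~\ref{prop:A}, \eqref{eq:compare} and Lemma~\ref{lem:theta}. This proves (3).

Assume (3), so that $\Theta_h>0$. The function $\log h/\log q$ increases strictly from $-h_1$ to $0$. Hence $h_1\ge1$, and $K=q^{h_1}h$ satisfies $0<K<1$ on $(0,1)$. We can thus write $1-K=\gamma t^j+O(t^{j+1})$ with integers $\gamma\ge1$ and $j\ge2$. We apply Proposition~\ref{prop:test} to $h^N$ for large $N$. Below, $A\ge100$ is a sufficiently large constant depending only on $h$.

On the circle $|t|=N^{-1/j}$, we have $|K|\le1+O(1/N)$, and so $|K^N|\le A$. Let $g=t^{1-j}(1-K^N)$. Then $[t]\,g=\gamma N$, and Cauchy's estimate gives $|[t^a]g|\le AN\cdot N^{(a-1)/j}$. Thus (i) holds with $B=AN^{1/j}$. Since $h(1)^N\ge2^N$, condition (ii) holds with $B^*=AN$.

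We have $\Theta_h\sim(j-1)\gamma t^{j-1}$ as $t\to0$, and $\Theta_h\sim\log h(1)/|\log q|$ as $t\to1$. Hence there is $\eta>0$ such that $\Theta_h\ge\eta\min(t^{j-1},1/|\log q|)$ on $(0,1)$. On the interval in (iii), this gives
\[\Theta_{h^N}\ge\eta\min\Bigl(\frac{N^{1/j}}{(100A)^{j-1}},\ \frac N{\log(100AN)}\Bigr),\]
which exceeds $1$ for large $N$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyc}]
(1) Put $N=b_2$ and $W=\sum_{j\ge3}|b_j|\log j$. If $W=0$, then $h$ is of type CI. Otherwise
\[1\le\sum_{j\ge3}|b_j|\le W\le N/C,\]
and in particular $N\ge C$. We check the hypotheses of Proposition~\ref{prop:test} for large $C$. We have $h_1=\sum_jb_j\ge1$ and $K=\prod_j(1-t^j)^{b_j}$. On $(0,1)$ it follows that $0<K\le(1-t^2)^{N-W}<1$.

On the circle $|t|=N^{-1/2}$, we have $|\log K|\le2(N+W)/N\le4$, so $|K|<100$. The series $g=(1-K)/t$ has $[t]\,g=N$ and $|[t^a]g|\le100N\cdot N^{(a-1)/2}$. Thus (i) holds with $B=100\sqrt N$.

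Each root $\xi$ of $h$ is a root of unity of order between $2$ and $e^W$, so $|1-\xi|\ge4e^{-W}$. Also $\deg h\le N+We^W\le2Ne^W$, and $h(1)=\prod_jj^{b_j}\ge2^Ne^{-W}$. Thus (ii) holds with $B^*=Ne^{2W}$.

Put $\vartheta=\min(t,1/|\log q|)$. The definition of $\Theta$, applied to $1-t^j$ and to $\Psi_j$, gives
\[\Theta_{\Psi_j}=\Theta_{1-t^j}\le\frac{jt^{j-1}}{\Psi_j}\le2t\qquad\text{and}\qquad\Theta_{\Psi_j}\le\frac{\log j}{|\log q|}.\]
Since $1-t^j$ is critical, $\Theta_{\Psi_j}>0$ by Lemma~\ref{lem:theta}. Hence $|\Theta_{\Psi_j}|\le2\vartheta\log j$ for $j\ge3$. As in the previous proof, $\Theta_{\Psi_2}\ge\eta\vartheta$ for an absolute constant $\eta>0$. Therefore $\Theta_h\ge(\eta N-2W)\vartheta\ge\eta N\vartheta/2$. On the interval in (iii), we obtain
\[\Theta_h\ge\frac\eta2\min\Bigl(\frac{\sqrt N}{10^4},\ \frac N{\log(100N)+2N/C}\Bigr),\]
which exceeds $1$ for all $N\ge C$ once $C$ is large.

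(2) Let $\kappa(s)$ be the number of products of cyclotomic polynomials of degree $s$. By \cite{BM}, $\log\kappa(s)\sim\pi^{-1}\sqrt{105\zeta(3)s}$. This gives the upper bound.

For the lower bound, let $s$ be large and $s'=s-\lceil s^{3/4}\rceil$. From each of the $\kappa(s')$ products of degree $s'$, delete all factors $\Phi_d$ of degree less than $s^{1/3}$, including $\Phi_1$ and $\Phi_2$. Since $\deg\Phi_d=d^{1-o(1)}$, there are $O(s^{2/5})$ such $d$. So each resulting polynomial $f$ arises at most $(s+1)^{O(s^{2/5})}=e^{o(\sqrt s)}$ times.

Each $f$ has at most $s^{2/3}$ irreducible factors $\Phi_d$, all with $d\le s^2$. We have $\Phi_d=\prod_{j\mid d}\Psi_j^{\mu(d/j)}$, where $\mu$ is the M\"obius function, and $d$ has $s^{o(1)}$ divisors. Hence the exponents of $f$ satisfy $\sum_{j\ge2}|b_j|\log j\le s^{2/3+o(1)}$. Since $s-\deg f\ge s^{3/4}$, part (1) shows that $(1+t)^{s-\deg f}f$ is an $h$-polynomial. Distinct $f$ give distinct polynomials, so we obtain at least $\kappa(s')e^{-o(\sqrt s)}$ of them.
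\end{proof}

\begin{ex}\label{ex:cone}
For $a,b\ge0$, not both zero, let $h_{a,b}=(1+t)^a(1+t^3)^b=\Phi_2^{a+b}\Phi_6^b$. The function $-\Theta_{1+t^3}/\Theta_{1+t}$ is asymptotic to $2t$ as $t\to0$ and tends to $-1$ as $t\to1$. So it attains a maximum $\lambda>0$ on $(0,1)$. By Theorem~\ref{thm:powers}, some power of $h_{a,b}$ is an $h$-polynomial if and only if $a>\lambda b$.

(1) Among the pairs with $b\ge1$ for which $h_{a,b}$ is an $h$-polynomial, the infimum of $a/b$ is $\lambda$, and it is not attained. Hence the $h$-polynomials in this family generate a monoid that is not finitely generated, although only $\Phi_2$ and $\Phi_6$ occur in them.

(2) Let $h=h_{2,1}$. The Hamilton sequence of $q^2h$ begins with $1,3,3,2$, so $h$ is not an $h$-polynomial. On the other hand,
\[\frac{qh'}h=\frac{2-4t+7t^2-5t^3}{1+t^3}\]
is strictly decreasing on $[0,1]$. Integrating it against $dt/q$ gives $\log h>|\log q|\cdot qh'/h$, that is, $\Theta_h>0$. So all large powers of $h$ are $h$-polynomials.

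(3) Let $1\le a\le\lambda b$. The verification of (i) and (ii) in the proof of Theorem~\ref{thm:powers} still applies to $h_{a,b}$. By Lemma~\ref{lem:escape}, $K=(q^ah_{a,b})^N$ satisfies (B) for large $N$, but it is not a $K$-polynomial. Thus (A) does not follow from (B).
\end{ex}

We do not know whether (B) follows from (A) for integer polynomials. Nor do we claim that Theorem~\ref{thm:main} yields an algorithm that terminates on every input, since we have no bound on the index $j$ in Lemma~\ref{lem:escape}~(2) or on the precision needed to verify (A).

\end{document}
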